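\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\dd x}
\newcommand{\dt}{\,\dd t}
\newcommand{\ds}{\,\dd s}
\newcommand{\diver}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
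\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short existence proof for the stochastic SKT system]{Global solutions
for the stochastic Shigesada--Kawasaki--Teramoto system via a Galerkin scheme
in the entropy variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35R60, 35K51, 35Q92}
\keywords{Cross-diffusion, conservative noise, martingale solutions, entropy
variables, Galerkin approximation}

\begin{abstract}
Huber proved that the Shigesada--Kawasaki--Teramoto system with fluctuation
noise and a $\lambda$-modified It\^o--Stratonovich correction has global
nonnegative martingale solutions, provided that $\lambda>\frac12$, detailed
balance holds, and the population size $N$ is large. We give a short,
self-contained proof of this theorem. The logarithms of the densities are
approximated by polynomials. The result is a finite-dimensional stochastic
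differential equation, which inherits the entropy inequality and requires no
smoothing of the square root in the noise. We use the entropy inequality only
in expectation, take the limit in law, and read off continuity in time from
the limit equation. Three of the four original smallness conditions on $1/N$
are not needed, and the fourth is relaxed.
\end{abstract}

\maketitle

\section{Introduction}

The model of Shigesada, Kawasaki, and Teramoto (SKT) \cite{SKT} describes
populations whose members move faster where the habitat is crowded. For $n$
species with densities $u=(u_1,\dots,u_n)$ in a bounded domain
$\dom\subset\R^d$, it reads
\[
  \pa_tu_i=\Delta\big(u_iA_i(u)\big),\qquad
  A_i(u):=a_{i0}+\sum_{j=1}^na_{ij}u_j,\qquad i=1,\dots,n.
\]
It is the mean-field limit of a system of interacting diffusions \cite{CDHJ}.
To account for the fluctuations of a population of finite size $N$, Huber
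\cite{Hub} proposed the stochastic system
\begin{equation}\label{1.eq}
  \dd u_i=\Delta\big(u_iA_i(u)\big)\dt+\frac\lambda N\mathcal T(u)_i\dt
  +\frac1{\sqrt N}\sum_{k=1}^\infty\sum_{l=1}^d
  \pa_l\big(\sigma_i(u)e^{il}_k\big)\,\dd W^{il}_k,
\end{equation}
with no-flux boundary conditions and $u(0)=u^0$. Here $\pa_l=\pa/\pa x_l$, the
$W^{il}_k$ are independent Brownian motions, the functions $e^{il}_k$ fix the
spatial correlation of the noise, and
\begin{equation}\label{1.T}
  \sigma_i(u):=\sqrt{u_iA_i(u)},\qquad
  \mathcal T(u)_i:=\sum_{k,l}\pa_l\Big((\pa_{u_i}\sigma_i)(u)\,e^{il}_k\,
  \pa_l\big(\sigma_i(u)e^{il}_k\big)\Big).
\end{equation}
The It\^o and Stratonovich equations correspond to $\lambda=0$ and
$\lambda=\frac12$. We refer to \cite{Hub26} for the fluctuations of the
particle system, and to \cite{FG} for the scalar counterpart of \eqref{1.eq},
the Dean--Kawasaki equation with correlated noise.

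The main result of \cite{Hub} is the existence of global nonnegative
martingale solutions to \eqref{1.eq} for $\lambda>\frac12$ and large $N$,
under the detailed-balance condition $\pi_ia_{ij}=\pi_ja_{ji}$. Our aim is a
simpler proof of this result; see Theorem~\ref{thm.main}.

As in the deterministic theory \cite{Jue,CDJ}, the a priori estimates come
from the entropy
\[
  \sum_{i=1}^n\pi_i\int_\dom h(u_i)\dx,\qquad h(s):=s\log s-s+1,
\]
that is, from testing with the entropy variables $w_i=\log u_i$. A Galerkin
projection of the densities works for quadratic entropies \cite{DJZ}, but it
does not admit these test functions. It was combined with a Wong--Zakai
approximation in \cite{DHJKN}. Braukhoff, Huber, and J\"ungel \cite{BHJ}
instead stay in infinite dimensions. They replace $u=\exp w$ under the time
differential by $\exp w+\eps L^*Lw$, where $L$ is an operator of high order,
and solve the resulting equation in a negative Sobolev space.

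The proof in \cite{Hub}, the only one known to us, builds on \cite{BHJ}. Its
approximation uses monotone operators, a second regularization for the square
root, the variational theory of SPDEs, and an infinite-dimensional It\^o
formula. Its compactness argument uses the Burkholder--Davis--Gundy
inequality, higher moments, Gagliardo--Nirenberg estimates, fractional time
regularity, and the Skorokhod--Jakubowski theorem. We need none of these
tools. Our strategy has three parts.
\begin{itemize}
\item \emph{Approximation.} We take $w_i$, rather than $u_i$, to be a
polynomial of degree at most $m$, and put $\exp w_i+w_i/m$ under the time
differential. This is an ordinary stochastic differential equation. Its
coefficients are locally Lipschitz because the densities are positive, and
$\log u_i$ is a test function by construction.
\item \emph{Entropy estimate.} The entropy produced by one noise mode is a
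quadratic form in three scalars, which we bound by computing one
discriminant. Stochastic integrals in the entropy balance drop out on taking
expectations.
\item \emph{Limit.} We prove tightness of the densities only in $L^2$ of
space-time. This follows from the gradient bound and the equations for
finitely many modes. Prokhorov's theorem gives a limit in law, which satisfies
the equation for almost every time. The equation itself then supplies a
continuous version, so no uniform modulus of continuity is required.
\end{itemize}

Several ingredients have precedents. Galerkin schemes in entropy variables are
known for deterministic cross-diffusion systems \cite{Egg,JL,BPS}, and
exponentials of polynomials appear in Levermore's moment closures \cite{Lev}.
The idea of adding a coercive linear term to $\exp w$ is taken from \cite{BHJ},
and parts (ii) and (iii) of Lemma~\ref{lem.H} are finite-dimensional analogues
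of \cite[Lemmas 14 and 15]{BHJ}. The solution concept is Huber's, and so is
the mechanism by which $\lambda>\frac12$ controls $\na\log u_i$. In
particular, our quadratic form is a factored version of the identity in
\cite[Lemma 6.1]{Hub}. Lemma~\ref{lem.ito} adapts an argument of
\cite{Ben} and \cite[Lemma 2.1]{DGT} to convergence in law. We prove
everything we use from these sources.

Section~\ref{sec.main} contains the assumptions and the theorem.
Sections~\ref{sec.op} and~\ref{sec.approx} set up the scheme.
Section~\ref{sec.uniform} gives the entropy estimate and the passage to the
limit, and Section~\ref{sec.outlook} comments on the scope of the argument.
Two general facts from probability are proved in Appendix~\ref{app}.

\section{Notation and main result}\label{sec.main}

\subsection{Notation and stochastic framework}

We write $(f,g)=\int_\dom f\cdot g\dx$ whenever the product is integrable, and
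$\|\cdot\|$ for the norm of $L^2(\dom)$. Function spaces carry the same name
for scalar and vector-valued functions. The indices $i,j,j'\in\{1,\dots,n\}$
label species, $l\in\{1,\dots,d\}$ coordinates, and $k\in\N$ noise modes.
Constants $c,C>0$ may depend on the data, including $\lambda$, $N$, and $T$,
but never on the Galerkin index $m$. A sequence of random variables is called
tight if its laws are tight.

A stochastic basis $(\Omega,\mathcal F,\F,\Prob)$ is a probability space with
a filtration $\F=(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions. We
fix one that carries an $\F$-Wiener process $W=(W^{il}_k)$. By this we mean a
countable family of independent, adapted, standard Brownian motions whose
increments after time $t$ are jointly independent of $\mathcal F_t$.

\subsection{Assumptions}

\begin{assumption}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Domain: $\dom\subset\R^d$, $d\ge1$, is a bounded Lipschitz
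domain with outer normal $\nu$. The time $T>0$ is arbitrary, and
$Q_T:=\dom\times(0,T)$.
\item\label{A2} Initial datum: $u^0\in L^2(\Omega;L^2(\dom))$ is
$\mathcal F_0$-measurable and has nonnegative components.
\item\label{A3} Coefficients: $a_{ij}\ge0$, $a_{i0}>0$, $a_{ii}>0$, and
$\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_1,\dots,\pi_n>0$.
\item\label{A4} Correction factor: $\lambda>\frac12$ and, with $E_\infty$ from
\ref{A5}, for every $j$,
\[
  \frac{\lambda^2}{2\lambda-1}\,\frac{E_\infty\beta_j}{N}<16\,\pi_ja_{jj},
  \qquad\text{where }
  \beta_j:=\sum_{i\ne j}\frac{\pi_ia_{ij}}{a_{i0}}\sum_{j'\ne i}a_{ij'}.
\]
\item\label{A5} Noise: $e^{il}_k\in C^1(\overline\dom)$, $e^{il}_k\nu_l=0$
a.e.\ on $\pa\dom$, and
\[
  E_\infty:=\max_{i,l}\sum_k\|e^{il}_k\|_{L^\infty(\dom)}^2<\infty,\qquad
  E'_\infty:=\max_{i,l}\sum_k\|\pa_le^{il}_k\|_{L^\infty(\dom)}^2<\infty.
\]
\end{enumerate}
\end{assumption}

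\begin{remark}[Discussion of the assumptions]\label{rem.ass}
The hypotheses of \cite[Theorem 2.10]{Hub} imply \ref{A1}--\ref{A5}.
Conditions \ref{A1} and \ref{A3} are the same. The initial datum there lies in
$L^\infty(\Omega;L^2(\dom))$. The noise satisfies the summability and boundary
conditions of \ref{A5}, and $e^{il}_k\in W^{s,2}(\dom)\subset
C^1(\overline\dom)$ with $s>d+1$. Finally, the last of the four smallness
conditions in \cite[(A4)]{Hub} reads $E_\infty K_j/N\le2\tau\pi_ja_{jj}$, with
constants satisfying
\[
  \tau<\frac12,\qquad K_j\ge\frac{2\lambda+1}{8\kappa}\beta_j,\qquad
  0<\kappa<\frac{2\lambda-1}{4\lambda+3}.
\]
(The number called $\beta_j$ there also contains the diagonal terms, so it is
at least as large as ours.) Since $(2\lambda+1)(4\lambda+3)\ge8\lambda^2$,
this gives \ref{A4}, even with $1$ in place of $16$.
\end{remark}

\subsection{Main result}

Following \cite{Hub}, we put
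\[
  \vartheta_i(u):=A_i(u)+a_{ii}u_i,\qquad F^{il}_1:=\sum_k(e^{il}_k)^2,\qquad
  F^{il}_2:=\sum_ke^{il}_k\pa_le^{il}_k.
\]
We often omit the argument $u$. The functions $F^{il}_1$ and $F^{il}_2$ are
bounded, and $a_{i0}\le A_i\le\vartheta_i\le2A_i$ for $u\ge0$. For
$0\le u\in H^1(\dom)$ and $\G=(\G_{il})\in L^2(\dom)$, define the flux
$J_i=(J_{il})_l$ by
\begin{equation}\label{2.J}
  J_{il}(u,\G):=A_i\pa_lu_i+u_i\pa_lA_i+\frac{\lambda\vartheta_i}{4N}
  \Big(\sqrt{F^{il}_1}\,\G_{il}+F^{il}_1\frac{\pa_lA_i}{A_i}+2F^{il}_2\Big).
\end{equation}
Suppose that $u\in C^1(\overline\dom)$ is positive and
$\G_{il}=\sqrt{F^{il}_1}\,\pa_l\log u_i$. Since
$2\pa_l\sigma_i/\sigma_i=\pa_l\log u_i+\pa_lA_i/A_i$, we then have
\begin{equation}\label{2.Jsmooth}
  J_{il}(u,\G)=\pa_l(u_iA_i)+\frac\lambda N\sum_k
  \frac{\vartheta_i}{2\sigma_i}\,e^{il}_k\,g^{il}_k,\qquad
  g^{il}_k:=\pa_l(\sigma_ie^{il}_k).
\end{equation}
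As $\pa_{u_i}\sigma_i=\vartheta_i/(2\sigma_i)$, the drift in \eqref{1.eq} is
$\diver J_i$. We shall use the following direct consequences of the
Cauchy--Schwarz inequality, in which $\psi\in L^2(\dom)$ and
$\phi\in H^1(\dom)$:
\begin{gather}
  \|J_i(u,\G)\|_{L^1(\dom)}+\|\sigma_i(u)\|^2
  \le C\big(1+\|u\|_{H^1(\dom)}^2+\|\G\|^2\big),\label{2.growth}\\
  \sum_{k,l}(\psi e^{il}_k,\pa_l\phi)^2\le E_\infty\|\psi\|^2\|\na\phi\|^2.
  \label{2.HS}
\end{gather}

Fix an integer $\alpha>d/2+1$ and let
$X:=H^\alpha(\dom)\hookrightarrow C^1(\overline\dom)$.

\begin{definition}[Martingale solution]\label{def.sol}
A \emph{global nonnegative martingale solution} to \eqref{1.eq}--\eqref{1.T}
consists of a stochastic basis, a Wiener process $\widetilde W$ on it, a
continuous adapted $(X')^n$-valued process $\widetilde u$, and a progressively
measurable $L^2(\dom)$-valued process $\widetilde\G=(\widetilde\G_{il})$, with
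the following properties. The law of $\widetilde u(0)$ is that of $u^0$.
Almost surely, $\widetilde u\in L^2(0,T;H^1(\dom))$,
$\widetilde\G\in L^2(Q_T)$, and a.e.\ in $Q_T$,
\begin{equation}\label{2.compat}
  \widetilde u_i\ge0,\qquad
  \widetilde u_i\widetilde\G_{il}=\sqrt{F^{il}_1}\,\pa_l\widetilde u_i,\qquad
  \widetilde\G_{il}=0\ \text{ where }F^{il}_1=0.
\end{equation}
For all $i$, $\phi\in X$, and $t\in[0,T]$, almost surely,
\begin{equation}\label{2.weak}
  \langle\widetilde u_i(t)-\widetilde u_i(0),\phi\rangle
  =-\int_0^t\big(J_i(\widetilde u,\widetilde\G),\na\phi\big)\ds
  -\frac1{\sqrt N}\sum_{k,l}\int_0^t
  \big(\sigma_i(\widetilde u)e^{il}_k,\pa_l\phi\big)\,\dd\widetilde W^{il}_k.
\end{equation}
\end{definition}

\begin{theorem}[Existence for the SKT model]\label{thm.main}
Under \ref{A1}--\ref{A5}, system \eqref{1.eq}--\eqref{1.T} has a global
nonnegative martingale solution.
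\end{theorem}

\begin{remark}
Theorem~\ref{thm.main} contains \cite[Theorem 2.10]{Hub}. The hypotheses were
compared in Remark~\ref{rem.ass}. In \cite[Definition 2.9]{Hub}, the space $X$
is replaced by its closed subspace
$\{\phi\in X:\na\phi\cdot\nu=0\text{ on }\pa\dom\}$, so the continuity and the
weak formulation required there follow by restriction. The colored Wiener
process there has the components $\sum_ke^{il}_k\widetilde W^{il}_k$. Its
stochastic integral is written with the opposite sign, which amounts to
replacing $\widetilde W$ by $-\widetilde W$.
\end{remark}

\section{Operator setup}\label{sec.op}

For $m\ge1$, let $V_m\subset L^2(\dom)$ be the space of polynomials of degree
at most $m$, and let $P_m$ be the orthogonal projection onto $V_m$. Since
$\dom$ is Lipschitz, the restrictions of smooth functions on $\R^d$ are dense
in $X$. By the Weierstrass theorem for derivatives, polynomials are therefore
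dense in $X$, and also in $L^2(\dom)$. Throughout the paper, $\eps:=1/m$.
Define
\[
  \Psi_m\colon V_m\to V_m,\qquad \Psi_m(w):=P_m(\exp w)+\eps w.
\]

\begin{lemma}[Discrete entropy]\label{lem.H}
The map $\Psi_m$ has a smooth inverse $R_m\colon V_m\to V_m$. The function
\[
  H_m(v):=\int_\dom h(\exp w)\dx+\frac\eps2\|w\|^2,\qquad w=R_m(v),
\]
has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its gradient in $V_m$ is $R_m$.
\item $\DD^2H_m[v](P_mg,P_mg)\le\int_\dom g^2\exp(-w)\dx$ for
$g\in L^2(\dom)$.
\item $H_m(P_mf)\le\int_\dom h(f)\dx$ for $0\le f\in L^2(\dom)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Psi_m$ is the gradient of the smooth function
$\Phi(w):=\int_\dom(\exp w-1+\frac\eps2w^2)\dx$ on $V_m$, whose Hessian is at
least $\eps$. Hence $\Psi_m(w)=v$ has exactly one solution, the maximizer of
$(v,w)-\Phi(w)$, and $R_m$ is smooth by the inverse function theorem.
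Inserting $v=\Psi_m(w)$ shows that
\begin{equation}\label{3.leg}
  H_m(v)=(v,w)-\Phi(w),\qquad w=R_m(v).
\end{equation}
When we differentiate \eqref{3.leg} in $v$, the terms containing $\DD R_m$
cancel. This gives (i).

By (i), the left-hand side of (ii) equals $(g,z)$, where
$z:=\DD R_m[v]P_mg\in V_m$ solves $P_m(z\exp w)+\eps z=P_mg$. Testing this
equation with $z$ gives $(g,z)\ge\int_\dom z^2\exp w\dx$, and so
\[
  (g,z)\le\int_\dom(2gz-z^2\exp w)\dx\le\int_\dom g^2\exp(-w)\dx.
\]
Part (iii) follows from \eqref{3.leg}, because $(P_mf,w)=(f,w)$ and
$fw-\exp w+1\le h(f)$ pointwise.
\end{proof}

\section{Existence of approximate solutions}\label{sec.approx}

With $v\in V_m^n$ we associate
\begin{equation}\label{4.var}
  w_i:=R_m(v_i),\qquad u_i:=\exp w_i,\qquad
  \G_{il}:=\sqrt{F^{il}_1}\,\pa_lw_i,
\end{equation}
so that $v_i=P_mu_i+\eps w_i$. The approximate problem is to find a
$V_m^n$-valued process $v$ such that, for all $i$ and all $\phi\in V_m$,
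\begin{equation}\label{4.sde}
  (v_i(t),\phi)=(u_i^0,\phi)-\int_0^t\big(J_i(u,\G),\na\phi\big)\ds
  -\frac1{\sqrt N}\sum_{k,l}\int_0^t
  \big(\sigma_i(u)e^{il}_k,\pa_l\phi\big)\,\dd W^{il}_k.
\end{equation}

\begin{proposition}[Local solutions]\label{prop.loc}
Problem \eqref{4.var}--\eqref{4.sde} has a unique continuous adapted solution
up to the explosion time $\lim_{\rho\to\infty}\tau_\rho$, where
$\tau_\rho:=\inf\{t\ge0:\|w(t)\|\ge\rho\}$.
\end{proposition}

\begin{proof}
All norms on $V_m$ are equivalent. By Lemma~\ref{lem.H}, the maps $v\mapsto w$
and $v\mapsto u$ are thus locally Lipschitz with values in
$C^1(\overline\dom)$, and $u_i$ is bounded away from zero for $v$ in a bounded
set. By \eqref{2.J} and \eqref{2.HS}, the drift and the $\ell^2$-valued noise
coefficients in \eqref{4.sde} are locally Lipschitz in $v$. A
finite-dimensional It\^o equation with such coefficients has a unique solution
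until it leaves every bounded set. Finally, $v$ stays bounded if and only if
$w$ does.
\end{proof}

We denote this solution and the associated quantities by $v^m$, $w^m$, $u^m$,
and $\G^m$.

\section{Uniform estimates}\label{sec.uniform}

The core of the proof is a pointwise inequality. It is the only place where
detailed balance and \ref{A4} are used.

\begin{lemma}[Entropy production]\label{lem.prod}
There are $c,C>0$ with the following property. Let
$w\in C^1(\overline\dom;\R^n)$, let $u$ and $\G$ be obtained from $w$ as in
\eqref{4.var}, and let $g^{il}_k$ be as in \eqref{2.Jsmooth}. Then, in $\dom$,
\begin{equation}\label{5.prod}
  \sum_i\pi_i\bigg(-J_i(u,\G)\cdot\na w_i
  +\frac1{2N}\sum_{k,l}\frac{(g^{il}_k)^2}{u_i}\bigg)
  \le-c\big(|\na u|^2+|\G|^2\big)+C\Big(1+\sum_iu_i\Big).
\end{equation}
\end{lemma}

\begin{proof}
We insert \eqref{2.Jsmooth} and treat its two parts separately.

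\emph{Step 1: the deterministic part.} As in \cite{CDJ}, we use
$\na u_i=u_i\na w_i$ and the symmetry of $\pi_ia_{ij}$ to write
\[
  \sum_i\pi_i\na(u_iA_i)\cdot\na w_i
  =\sum_i\pi_ia_{i0}u_i|\na w_i|^2
  +\frac12\sum_{i,j}\pi_ia_{ij}u_iu_j|\na w_i+\na w_j|^2.
\]
Keeping only the terms with $i=j$ in the last sum, we see that this part
contributes at most $-2\sum_j\pi_ja_{jj}|\na u_j|^2$ to \eqref{5.prod}.

\emph{Step 2: one noise mode.} Fix $i,k,l$ and set
\[
  \xi:=\frac{\vartheta_i\,\pa_lw_i}{2\sqrt{A_i}}\,e^{il}_k,\qquad
  y:=\frac{\sum_{j\ne i}a_{ij}\pa_lu_j}{2\sqrt{A_i}}\,e^{il}_k,\qquad
  z:=\sqrt{A_i}\,\pa_le^{il}_k.
\]
From $\pa_l(u_iA_i)=u_i(\vartheta_i\pa_lw_i+\sum_{j\ne i}a_{ij}\pa_lu_j)$ we
get $g^{il}_k=\sqrt{u_i}\,(\xi+y+z)$. The contribution of this mode to the
left-hand side of \eqref{5.prod} is therefore $\pi_ip/N$, where
\[
  p:=\tfrac12(\xi+y+z)^2-\lambda\xi(\xi+y+z).
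\]
By \ref{A4}, we can choose $\mu$ such that
\begin{equation}\label{5.mu}
  \mu>\frac{\lambda^2}{2(2\lambda-1)},\qquad
  \frac{\mu E_\infty\beta_j}{4N}<2\pi_ja_{jj}\quad\text{for all }j.
\end{equation}
Expanding the product gives
\[
  p-\mu y^2=\Big[-\big(\lambda-\tfrac12\big)\xi^2+(1-\lambda)\xi y
  -\big(\mu-\tfrac12\big)y^2\Big]+\big((1-\lambda)\xi+y\big)z+\tfrac12z^2.
\]
The form in square brackets is negative definite, since $\lambda>\frac12$ and
$(2\lambda-1)(2\mu-1)>(1-\lambda)^2$. Young's inequality now yields
$p\le-c\,\xi^2+\mu y^2+Cz^2$, with $c$ and $C$ depending only on $\lambda$
and $\mu$.

\emph{Step 3: summation.} Since $\vartheta_i\ge A_i\ge a_{i0}$, we have
$\sum_k\xi^2\ge\frac14a_{i0}\G_{il}^2$. Moreover, $\sum_kz^2\le E'_\infty A_i$
and, by the Cauchy--Schwarz inequality,
\[
  \sum_{i,k,l}\pi_iy^2\le\frac{E_\infty}4\sum_i\frac{\pi_i}{a_{i0}}
  \Big(\sum_{j'\ne i}a_{ij'}\Big)\sum_{j\ne i}a_{ij}|\na u_j|^2
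  =\frac{E_\infty}4\sum_j\beta_j|\na u_j|^2.
\]
Together with Step~1 and the second inequality in \eqref{5.mu}, this proves
\eqref{5.prod}.
\end{proof}

\begin{proposition}[Entropy inequality]\label{prop.ent}
Almost surely, the solution $v^m$ exists on $[0,T]$. It satisfies
\begin{equation}\label{5.ent}
  \sup_{t\le T}\eps\,\E\|w^m(t)\|^2
  +\E\int_0^T\big(\|u^m\|_{H^1(\dom)}^2+\|\G^m\|^2\big)\dt\le C.
\end{equation}
\end{proposition}

\begin{proof}
We drop the superscript $m$ and set $\mathcal H(v):=\sum_i\pi_iH_m(v_i)\ge0$.
Since $e^{il}_k\nu_l=0$ on $\pa\dom$, integration by parts gives
$-(\sigma_ie^{il}_k,\pa_l\phi)=(g^{il}_k,\phi)$. So the coefficient of
$\dd W^{il}_k$ in the equation for $v_i$ is $N^{-1/2}P_mg^{il}_k$. By It\^o's
formula in $V_m^n$ and Lemma~\ref{lem.H}(i), the process $\mathcal H(v)$ has
the drift
\[
  \sum_i\pi_i\Big(-\big(J_i(u,\G),\na w_i\big)
  +\frac1{2N}\sum_{k,l}\DD^2H_m[v_i]\big(P_mg^{il}_k,P_mg^{il}_k\big)\Big).
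\]
By Lemma~\ref{lem.H}(ii), this is at most the integral over $\dom$ of the
left-hand side of \eqref{5.prod}. The martingale part has a bounded integrand
before $\tau_\rho$, so it has mean zero when stopped there. Using
Lemma~\ref{lem.prod} and $s\le h(s)+2$, we obtain for $t\le T$
\[
  \E\mathcal H(v(t\wedge\tau_\rho))
  +c\,\E\int_0^{t\wedge\tau_\rho}\!\big(\|\na u\|^2+\|\G\|^2\big)\ds
  \le\E\mathcal H(v(0))
  +C\int_0^t\big(1+\E\mathcal H(v(s\wedge\tau_\rho))\big)\ds.
\]
As $v_i(0)=P_mu^0_i$ and $h(s)\le(s-1)^2$, Lemma~\ref{lem.H}(iii) and \ref{A2}
give $\E\mathcal H(v(0))\le C$. In particular, all terms are bounded in $t$
for fixed $m$ and $\rho$. By Gronwall's lemma, the left-hand side is bounded
uniformly in $m$, $\rho$, and $t\le T$.

Since $\mathcal H(v)\ge c\eps\|w\|^2$, it follows that
$\Prob(\tau_\rho\le T)\le C/(\eps\rho^2)$. Thus there is no explosion on
$[0,T]$. Letting $\rho\to\infty$ with Fatou's lemma, we get \eqref{5.ent} with
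$\|\na u\|$ in place of $\|u\|_{H^1(\dom)}$. Finally, \eqref{4.sde} with
$\phi=1$ reads $(u_i(t),1)=(u^0_i,1)-\eps(w_i(t),1)$. Hence
$\E(u_i(t),1)^2\le C$, and the Poincar\'e--Wirtinger inequality completes the
proof.
\end{proof}

\subsection{Tightness of the laws of \texorpdfstring{$(u^m)$}{the approximations}}

By Lemma~\ref{lem.crit}, a sequence is tight if it can be approximated
uniformly in mean square by tight sequences. We use this fact twice.

\begin{lemma}\label{lem.tight}
The sequence $(u^m)$ is tight in $L^2(Q_T)$.
\end{lemma}

\begin{proof}
\emph{Step 1: finitely many modes.} Fix $q\in\N$, $\phi\in V_q$, and $i$. For
$m\ge q$, equation \eqref{4.sde} has the form $(v^m_i,\phi)=B^m+M^m$, where
$M^m$ is the stochastic term. By \eqref{2.growth}, \eqref{2.HS},
\eqref{5.ent}, and the It\^o isometry,
\[
  \E\|B^m\|_{W^{1,1}(0,T)}+\E M^m(T)^2\le C(\phi).
\]
The embedding $W^{1,1}(0,T)\hookrightarrow L^2(0,T)$ is compact, so $(B^m)$ is
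tight in $L^2(0,T)$. For $\delta>0$, the step functions
$M^m_\delta(t):=M^m(\delta\lfloor t/\delta\rfloor)$ lie in a fixed
finite-dimensional space and have bounded second moments, so they form a tight
sequence. Since martingale increments are orthogonal and
$t\mapsto\E M^m(t)^2$ is nondecreasing,
\[
  \E\|M^m-M^m_\delta\|_{L^2(0,T)}^2
  =\int_0^T\big(\E M^m(t)^2-\E M^m_\delta(t)^2\big)\dt
  \le\delta\,\E M^m(T)^2.
\]
Hence $(M^m)$ is tight in $L^2(0,T)$ as well. Letting $\phi$ run through an
orthonormal basis of $V_q$, we find that $(P_qv^m)_{m\ge q}$ is tight in
$L^2(Q_T)$.

\emph{Step 2: the remainder.} Let $\eta_q$ be the norm of
$\mathrm{Id}-P_q\colon H^1(\dom)\to L^2(\dom)$. Then $\eta_q\to0$, because
$P_q\to\mathrm{Id}$ strongly and the unit ball of $H^1(\dom)$ is compact in
$L^2(\dom)$. For $m\ge q$ we have
$u^m-P_qv^m=(\mathrm{Id}-P_q)u^m-\eps P_qw^m$, so \eqref{5.ent} gives
\[
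  \E\|u^m-P_qv^m\|_{L^2(Q_T)}^2\le C\big(\eta_q^2+1/q\big).
\]
The finitely many $u^m$ with $m<q$ are tight and serve as their own
approximations. The claim follows from Lemma~\ref{lem.crit}.
\end{proof}

\subsection{Convergence of \texorpdfstring{$(u^m)$}{the approximations}}

We collect the unknowns in a point $\zeta=(u^0,u,\G,W,r)$ of the Polish space
\[
  \mathcal Z:=L^2(\dom)\times L^2(Q_T)\times H^{-1}(Q_T)
  \times C^0([0,\infty))^{\N}\times[0,\infty).
\]
Let $S\subset\mathcal Z$ be the set of points for which $\na u$ and $\G$
belong to $L^2(Q_T)$, the pair $(u,\G)$ satisfies \eqref{2.compat}, and
\begin{equation}\label{5.r}
  \|\na u\|_{L^2(Q_T)}^2+\|\G\|_{L^2(Q_T)}^2\le r.
\end{equation}
The coordinate $r$ lets us use weak convergence while staying in a metric
space.

\begin{lemma}[Continuity of the coefficients]\label{lem.cont}
The set $S$ is closed, and along convergent sequences in $S$, both $\na u$ and
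$\G$ converge weakly in $L^2(Q_T)$. For fixed $i$ and $\phi\in X$, the maps
\[
  b(\zeta):=\int_0^{\,\cdot}\big(J_i(u,\G),\na\phi\big)\ds\in L^2(0,T),\qquad
  f(\zeta):=\big((\sigma_i(u)e^{il}_k,\pa_l\phi)\big)_{k,l}\in L^2(0,T;\ell^2)
\]
are continuous on $S$.
\end{lemma}

\begin{proof}
Take a sequence in $S$ that converges in $\mathcal Z$. Along it, $u$ converges
strongly in $L^2(Q_T)$. By \eqref{5.r}, $\na u$ and $\G$ are bounded in
$L^2(Q_T)$, and so they converge weakly. Conditions \eqref{2.compat} and
\eqref{5.r} are preserved under this convergence. Thus $S$ is closed.

If $\gamma$ is continuous on $[0,\infty)^n$ and grows at most linearly, then
$\gamma(u)$ also converges strongly in $L^2(Q_T)$. With $\gamma=\sigma_i$ and
\eqref{2.HS}, this shows that $f$ is continuous. By \eqref{2.J} and
$1\le\vartheta_i/A_i\le2$, the flux $J_{il}$ is a finite sum of terms
$\chi(x)\gamma(u)\psi$, with $\chi$ bounded, $\gamma$ as above, and
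$\psi\in\{1,\pa_lu_j,\G_{il}\}$. Each term is the product of a strongly and a
weakly convergent factor, so $b(\zeta)(t)$ converges for every $t$. By
\eqref{2.growth} it is bounded uniformly in $t$, and hence it converges in
$L^2(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\emph{Step 1: the limit law.} Let $\zeta^m:=(u^0,u^m,\G^m,W,r^m)$, where $r^m$
is defined by equality in \eqref{5.r}. By \eqref{4.var}, $\zeta^m$ takes
values in $S$. Each of its components is tight. For $u^m$ this is
Lemma~\ref{lem.tight}. For $r^m$ and $\G^m$ it follows from \eqref{5.ent} and
the compactness of $L^2(Q_T)\hookrightarrow H^{-1}(Q_T)$. The other two
components do not depend on $m$. By Prokhorov's theorem, the laws of a
subsequence converge weakly to a probability measure $\widetilde\Prob$ on the
closed set $S$. We take the completion of $(S,\widetilde\Prob)$ as the new
probability space, and denote the identity map on it by
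$\widetilde\zeta=(\widetilde u^0,\widetilde u,\widetilde\G,\widetilde W,
\widetilde r)$. Then \eqref{2.compat} holds, $\widetilde u$ and $\widetilde\G$
have the required integrability, and $(\widetilde u^0,\widetilde W)$ has the
law of $(u^0,W)$.

\emph{Step 2: the filtration.} For $t\ge0$, consider the real functions
\[
  (u^0_i,\phi),\qquad\int_{Q_T}u_i\psi\dx\ds,\qquad
  \int_{Q_T}\G_{il}\psi\dx\ds,\qquad W^{il}_k(t')
\]
of $\zeta\in S$, where $\phi\in L^2(\dom)$, $\psi\in L^2(Q_T)$ vanishes after
time $t$, and $t'\le t$. Let $\widetilde\F$ be the usual augmentation of the
filtration that they generate. These functions are continuous by
Lemma~\ref{lem.cont}. At $\zeta^m$, any finite collection of them is
$\mathcal F_t$-measurable, and thus independent of the increments of $W$ after
time $t$. Independence is preserved under convergence in law. It is also
preserved under the augmentation, since $\widetilde W$ has continuous paths.
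So $\widetilde W$ is an $\widetilde\F$-Wiener process.

The averages $q\int_{(t-1/q)^+}^t(\widetilde u,\widetilde\G)\ds$ are
continuous adapted processes in $H^1(\dom)\times L^2(\dom)$. By Lebesgue's
differentiation theorem, their limit as $q\to\infty$ (set to zero where it
does not exist) is a progressively measurable representative of
$(\widetilde u,\widetilde\G)$. We use this representative below.

\emph{Step 3: the equation for almost every time.} Fix $i$ and a polynomial
$\phi$, and let $b$ and $f$ be as in Lemma~\ref{lem.cont}. Set
\[
  I^m:=\sum_{k,l}\int_0^{\,\cdot}f_{kl}(\zeta^m)\,\dd W^{il}_k,\qquad
  \widetilde I:=\sum_{k,l}\int_0^{\,\cdot}f_{kl}(\widetilde\zeta)\,
  \dd\widetilde W^{il}_k.
\]
By Lemma~\ref{lem.ito}, $(\zeta^m,I^m)$ converges in law to
$(\widetilde\zeta,\widetilde I)$ in $S\times C^0([0,T])$. The map
\[
  \Lambda(\zeta,I):=(u_i-u^0_i,\phi)+b(\zeta)+N^{-1/2}I\in L^2(0,T)
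\]
is continuous on this space. For $m\ge\deg\phi$, equation \eqref{4.sde} says
that $\Lambda(\zeta^m,I^m)=-\eps(w^m_i,\phi)$. Thus
$\E\|\Lambda(\zeta^m,I^m)\|_{L^2(0,T)}^2\le C\eps\|\phi\|^2\to0$ by
\eqref{5.ent}. We conclude that $\Lambda(\widetilde\zeta,\widetilde I)=0$
almost surely.

\emph{Step 4: continuity in time.} For $\psi\in L^1(\dom)$, we interpret
$\pa_l\psi$ as the functional $\phi\mapsto-(\psi,\pa_l\phi)$ on $X$. Its norm
in $X'$ is at most $C\|\psi\|_{L^1(\dom)}$. By \eqref{2.growth} and \ref{A5},
the functions $\|\diver J_i(\widetilde u,\widetilde\G)\|_{X'}$ and
$\sum_{k,l}\|\pa_l(\sigma_i(\widetilde u)e^{il}_k)\|_{X'}^2$ are almost surely
integrable on $(0,T)$. Therefore
\[
  \bar u_i(t):=\widetilde u^0_i+\int_0^t\diver J_i(\widetilde u,\widetilde\G)\ds
  +\frac1{\sqrt N}\sum_{k,l}\int_0^t
  \pa_l\big(\sigma_i(\widetilde u)e^{il}_k\big)\,\dd\widetilde W^{il}_k
\]
is a continuous adapted process in the Hilbert space $X'$. We apply Step~3 to
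the polynomials with rational coefficients, a countable dense subset of $X$.
It shows that, almost surely, $\bar u(t)=\widetilde u(t)$ for a.e.\ $t$.
Replacing $\widetilde u$ by $\bar u$ therefore changes neither the integrals
nor \eqref{2.compat}. After this replacement,
$\widetilde u(0)=\widetilde u^0$, and \eqref{2.weak} holds for all $\phi\in X$
and all $t\in[0,T]$.
\end{proof}

\section{Conclusion and outlook}\label{sec.outlook}

The existence theorem for \eqref{1.eq} rests on the pointwise inequality
\eqref{5.prod}. Lemma~\ref{lem.H} transfers it to a finite-dimensional
equation, and the resulting bound \eqref{5.ent} is the only estimate needed
for the limit. We end with two comments.
\begin{itemize}
\item \emph{Near the Stratonovich value.} For $\lambda=\frac12+c_\star/N$ with
$c_\star>0$, condition \ref{A4} becomes
$\lambda^2E_\infty\beta_j<32c_\star\pi_ja_{jj}$. It holds for large $N$ if
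$c_\star>\max_jE_\infty\beta_j/(128\pi_ja_{jj})$. This recovers the existence
statement of \cite[Corollary 6.5]{Hub}.
\item \emph{Questions not addressed.} An inequality like \eqref{5.prod} fails
in general for $\lambda\le\frac12$ \cite[Proposition 6.4]{Hub}, and our
argument says nothing about that range. It does not give uniqueness either.
\end{itemize}

\appendix
\section{Auxiliary lemmata}\label{app}

Both lemmas are of a standard kind and do not involve the SKT system.

\begin{lemma}\label{lem.crit}
Let $(Z^m)$ be a sequence of random variables in a separable Banach space $Y$.
Suppose that for every $\eta>0$ there is a tight sequence $(Z^m_\eta)$ with
$\sup_m\E\|Z^m-Z^m_\eta\|_Y^2\le\eta$. Then $(Z^m)$ is tight.
\end{lemma}

\begin{proof}
Let $\delta>0$. For each $q\ge1$, the hypothesis and Chebyshev's inequality
give a compact set $K_q$ with
$\sup_m\Prob(\operatorname{dist}(Z^m,K_q)>1/q)\le2^{-q}\delta$. The set
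$\bigcap_q\{\operatorname{dist}(\cdot,K_q)\le1/q\}$ is closed and totally
bounded, hence compact. It contains each $Z^m$ with probability at least
$1-\delta$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Ben}, \cite[Lemma 2.1]{DGT}}]\label{lem.ito}
Let $S$ be a Polish space, and let $f\colon S\to L^2(0,T;\ell^2)$ and
$W\colon S\to C^0([0,\infty))^\N$ be continuous. Let $\zeta^m\to\zeta^\infty$
in law in $S$. Suppose that for each $m\le\infty$ there is a filtration for
which $W(\zeta^m)$ is a Wiener process and $f(\zeta^m)$ has a progressively
measurable representative. Set
$I^m:=\sum_k\int_0^{\,\cdot}f_k(\zeta^m)\,\dd W_k(\zeta^m)$. Then
$(\zeta^m,I^m)\to(\zeta^\infty,I^\infty)$ in law in $S\times C^0([0,T])$.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for the norm of $L^2(0,T;\ell^2)$, and extend elements $g$ of
this space by zero to negative times. For $q\ge1$, set
\[
  (K_qg)_k(t):=\mathbf 1_{\{k\le q\}}\;q\int_{t-1/q}^tg_k(s)\ds.
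\]
Let $I^m_q$ be defined like $I^m$, with $K_qf$ in place of $f$. The new
integrand is adapted and absolutely continuous, so integration by parts gives
\[
  I^m_q(t)=\sum_{k\le q}\Big((K_qf)_k(t)W_k(t)
  -q\int_0^t\big(f_k(s)-f_k(s-1/q)\big)W_k(s)\ds\Big),
\]
with $f$ and $W$ evaluated at $\zeta^m$. The right-hand side defines a
continuous map from $S$ to $C^0([0,T])$ that does not depend on $m$. Hence
$(\zeta^m,I^m_q)\to(\zeta^\infty,I^\infty_q)$ in law for every $q$.

The operators $K_q$ are contractions and converge strongly to the identity,
hence uniformly on compact sets. The family $(f(\zeta^m))_{m\le\infty}$ is
tight, since it converges in law. So
$g^m_q:=f(\zeta^m)-K_qf(\zeta^m)$ tends to zero in probability as
$q\to\infty$, uniformly in $m\le\infty$. For $\delta,\eta>0$, we stop the
integral of $g^m_q$ when its quadratic variation reaches $\eta^2$ and apply
Doob's inequality. This gives
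\[
  \Prob\Big(\sup_{t\le T}|I^m(t)-I^m_q(t)|>\delta\Big)
  \le\frac{\eta^2}{\delta^2}+\Prob\big(|g^m_q|\ge\eta\big).
\]
Thus $I^m_q\to I^m$ in probability, uniformly in $m\le\infty$. To conclude, we
test with bounded Lipschitz functions on $S\times C^0([0,T])$ and let first
$m\to\infty$ and then $q\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} A.~Bensoussan.
Stochastic Navier--Stokes equations.
\emph{Acta Appl. Math.} 38 (1995), 267--304.

\bibitem{BHJ} M.~Braukhoff, F.~Huber, and A.~J\"ungel.
Global martingale solutions for stochastic Shigesada--Kawasaki--Teramoto
population models.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024), 525--575.
arXiv:2202.12602.

\bibitem{BPS} M.~Braukhoff, I.~Perugia, and P.~Stocker.
An entropy structure preserving space-time formulation for cross-diffusion
systems: analysis and Galerkin discretization.
\emph{SIAM J. Numer. Anal.} 60 (2022), 364--395. arXiv:2006.13069.

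\bibitem{CDHJ} L.~Chen, E.~S. Daus, A.~Holzinger, and A.~J\"ungel.
Rigorous derivation of population cross-diffusion systems from moderately
interacting particle systems.
\emph{J. Nonlinear Sci.} 31 (2021), Paper No.~94.

\bibitem{CDJ} X.~Chen, E.~S. Daus, and A.~J\"ungel.
Global existence analysis of cross-diffusion population systems for multiple
species.
\emph{Arch. Ration. Mech. Anal.} 227 (2018), 715--747.

\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz, and R.~Temam.
Local martingale and pathwise solutions for an abstract fluids model.
\emph{Phys. D} 240 (2011), 1123--1144. arXiv:1007.2831.

\bibitem{DHJKN} G.~Dhariwal, F.~Huber, A.~J\"ungel, C.~Kuehn, and
A.~Neam\c{t}u.
Global martingale solutions for quasilinear SPDEs via the
boundedness-by-entropy method.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 577--602.
arXiv:1909.08892.

\bibitem{DJZ} G.~Dhariwal, A.~J\"ungel, and N.~Zamponi.
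Global martingale solutions for a stochastic population cross-diffusion
system.
\emph{Stochastic Process. Appl.} 129 (2019), 3792--3820. arXiv:1806.01124.

\bibitem{Egg} H.~Egger.
Structure preserving approximation of dissipative evolution problems.
\emph{Numer. Math.} 143 (2019), 85--106. arXiv:1804.08648.

\bibitem{FG} B.~Fehrman and B.~Gess.
Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe
equation with correlated noise.
\emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper No.~20.

\bibitem{Hub} F.~Huber.
Fluctuation correction and global solutions for the stochastic
Shigesada--Kawasaki--Teramoto system via entropy-based regularization.
Preprint, arXiv:2501.17953.

\bibitem{Hub26} F.~Huber.
Gaussian fluctuations of the moderately interacting
Shigesada--Kawasaki--Teramoto particle system around the mollified mean-field
limit.
Preprint, arXiv:2611.08601.

\bibitem{Jue} A.~J\"ungel.
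The boundedness-by-entropy method for cross-diffusion systems.
\emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem{JL} A.~J\"ungel and O.~Leingang.
Convergence of an implicit Euler Galerkin scheme for Poisson--Maxwell--Stefan
systems.
\emph{Adv. Comput. Math.} 45 (2019), 1469--1498.

\bibitem{Lev} C.~D. Levermore.
Moment closure hierarchies for kinetic theories.
\emph{J. Stat. Phys.} 83 (1996), 1021--1065.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki, and E.~Teramoto.
Spatial segregation of interacting species.
\emph{J. Theoret. Biol.} 79 (1979), 83--99.

\end{thebibliography}

\end{document}
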